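\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cK}{\mathrm{K}}
\newcommand{\cc}{\mathrm{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Sharp Tail Bounds for Sample Eigenvalues]{Sharp Tail Bounds for All Eigenvalues\\ of a Sample Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This work locates every eigenvalue of a Gaussian sample covariance matrix, in relative error, with no hypothesis on the covariance. With $n$ samples, the $k$th eigenvalue typically lies within a factor $\exp(\mathrm{O}((n-k+1)^{-1/2}))$ of the $k$th root of the expected characteristic polynomial. The constants are absolute, and the tail bound is optimal for every $n$ and $k$. The same bound holds for a random compression of any positive-semidefinite matrix.

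As a consequence, we obtain matching necessary and sufficient conditions for the top $\ell$ eigenvalues of a given covariance matrix to be estimated to within a factor $1\pm\varepsilon$. These conditions detect cancellations that earlier bounds miss. For the spectrum $\lambda_j=j^{-2}$, the number of samples needed for failure probability $\delta\le1/\ell$ has order $\varepsilon^{-1/2}\ell+\varepsilon^{-2}\log(1/\delta)$.
\end{abstract}

\maketitle

\section{Introduction}

Nonasymptotic results on covariance estimation usually measure the error in the spectral norm, which says little about eigenvalues far below the largest one. Gittens and Tropp \cite{GT11} asked for relative accuracy instead. For a Gaussian vector in $\R^p$ whose covariance has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, they proved that $\mathrm{O}(\varepsilon^{-2}\kappa_\ell^2\ell\log p)$ samples determine the top $\ell$ eigenvalues to within a factor $1\pm\varepsilon$. Here $\kappa_\ell=\lambda_1/\lambda_\ell$, and they assume that $\sum_{i>\ell}\lambda_i=\mathrm{O}(\lambda_1)$.

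Later work has lowered this count, but it does not tell us how many samples a given covariance matrix requires. The difficulty is that a sample eigenvalue is pushed up by the eigenvalues below it and down by those above it. The two effects can cancel, and an argument that passes to a fixed invariant subspace sees only one of them.

This paper shows that the net effect is given by the roots of one explicit polynomial. Let $e_j(C)$ be the $j$th elementary symmetric function of the eigenvalues of $C$, and put $(n)_j=n(n-1)\cdots(n-j+1)$. The polynomial
\begin{equation}\label{eqn:P}
P_n(x)=\sum_{j=0}^n(-1)^j\,\frac{(n)_j}{n^j}\,e_j(C)\,x^{n-j}
\end{equation}
has nonnegative roots. Up to a power of $x$, it is the expected characteristic polynomial of the sample covariance matrix. Our main result, proved in section~\ref{sec:cov}, is the following.

\begin{thm}\label{thm:main}
Let $C\in\R^{p\times p}$ be positive semidefinite, and let $\eta_1,\dots,\eta_n$ be independent $\mathcal N(0,C)$ vectors. Write $\hat\lambda_k$ for the $k$th largest eigenvalue of
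\[
\widehat C_n=\frac1n\sum\nolimits_{j=1}^n\eta_j\eta_j^{T},
\]
and write $\gamma_k$ for the $k$th largest root of $P_n$. Then, for each $k\le\min\{n,\rank C\}$ and all $t\ge0$,
\[
\Prob{\big|\log(\hat\lambda_k/\gamma_k)\big|\ge t}\le\cK\exp\big(-\cc\,(n-k+1)\min\{t,t^2\}\big),
\]
where $\cK$ and $\cc$ are positive absolute constants.
\end{thm}

The theorem covers every nonzero sample eigenvalue, and it involves no dimension, condition number, spectral gap, or decay rate. Integrating the tail gives
\begin{equation}\label{eqn:mean}
\E\big|\log(\hat\lambda_k/\lambda_k)\big|=\big|\log(\gamma_k/\lambda_k)\big|+\mathrm{O}\big((n-k+1)^{-1/2}\big).
\end{equation}
Apart from the constants, the tail bound cannot be improved for any $n$, $k$, or $t$, even with a different centering. Indeed, take $p=k$ and $\lambda_k=1$, and let $\lambda_1,\dots,\lambda_{k-1}\to\infty$. Then $n\hat\lambda_k$ converges in law to a $\chi^2_{n-k+1}$ variable, whose logarithm has tails of the stated form.

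Theorem~\ref{thm:main} reduces the question of Gittens and Tropp to a deterministic one (Corollary~\ref{cor:criterion}). Under their hypothesis, it gives the sample size $\mathrm{O}(\varepsilon^{-2}(\ell+\kappa_\ell+\log(1/\delta)))$ for failure probability $\delta$, but for particular spectra it gives much more. Take $\lambda_j=j^{-2}$, the spectrum of a Brownian bridge, and $\delta\le1/\ell$. The bound of \cite{GT11} is of order $\varepsilon^{-2}\ell^5\log p$, and the later bounds described below require at least $\varepsilon^{-1}\ell$ samples. We show that the true order is $\varepsilon^{-1/2}\ell+\varepsilon^{-2}\log(1/\delta)$.

\subsection{Related Work}

Earlier results on sample eigenvalues come from perturbation theory or from random matrix theory. We take these in turn, and then describe the sources of our method.

Koltchinskii and Lounici \cite{KL17} determined the order of $\E\|\widehat C_n-C\|$ in terms of the effective rank. Barzilai and Shamir \cite{BS24} give relative bounds of order $\sqrt{p/n}$ for all eigenvalues when $p\le n$. The closest work is the relative perturbation theory of Jirak and Wahl \cite{JW20,JW23}. Combined with \cite{KL17}, their inequalities control the relative error through the sum of the positive terms $\lambda_i/(|\lambda_i-\lambda_k|+\varepsilon\lambda_k)$. We recover this bound in Corollary~\ref{cor:explicit}. Wahl \cite{Wah19} obtains matching upper and lower bounds for a well-separated eigenvalue, provided that the terms of $\sum_{i\ne k}\lambda_i/(\lambda_k-\lambda_i)$ do not cancel. For polynomially decaying spectra, such separation conditions restrict $k$ to about $\sqrt n$. Dinh, Le, and Ho \cite{DLH26} compute the displacement of a separated leading block of bounded size.

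Local laws \cite{KY17,FMPW26} place the sample eigenvalues near the quantiles of a deformed Mar\v{c}enko--Pastur law. Where they apply, they are more precise than Theorem~\ref{thm:main}, and they allow non-Gaussian data. They require assumptions on the aspect ratio and the population spectrum, as well as regularity of the limiting density. The sharp matrix concentration theory of \cite{BBvH23,BCSvH26,BvH24} treats far more general models. It bounds the Hausdorff distance between the spectrum and that of a free model, with an absolute error that depends on the dimension.

The use of expected characteristic polynomials as a martingale comes from the interlacing families of Marcus, Spielman, and Srivastava \cite{MSS14,MSS15}. Their method shows that an eigenvalue falls on a prescribed side of the corresponding root with positive probability. Gorin and Marcus \cite{GM20} proved that the eigenvalues of random compressions converge to these roots as the Dyson parameter $\beta$ tends to infinity in fixed dimension. Our results concern $\beta=1$ and are uniform in the dimension. The drift formula in section~\ref{sec:tail} is of the type found by Dyson \cite{Dys62}, and Lemma~\ref{lem:circle} rests on an analog of the Ward identity used in proofs of local laws.

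\subsection{Outline}
Section~\ref{sec:background} fixes notation and quotes the results we need. Section~\ref{sec:tail} proves a dimension-free Laplace transform bound for each eigenvalue of a deformed Wishart matrix. Section~\ref{sec:step} studies the effect of deleting one random dimension. Section~\ref{sec:comp} combines these estimates to locate the eigenvalues of a random compression. In section~\ref{sec:cov}, we deduce Theorem~\ref{thm:main} and its statistical consequences.

\section{Background and Notation}\label{sec:background}

All matrices are real. The eigenvalues $\lambda_k(A)$ of a symmetric matrix and the roots $r_k(f)$ of a real-rooted polynomial are listed in decreasing order, with multiplicity. We write $\chi_A(x)=\det(xI-A)$ and $D=\mathrm d/\mathrm dx$, and $\adj$ denotes the adjugate. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries. The positive absolute constants $\cK$ and $\cc$ may change from line to line.

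We use the following facts about a real-rooted polynomial $f$; see \cite[Ch.~6]{RS02}. The derivative $f'$ interlaces $f$, and differentiation preserves interlacing. Suppose that $q$ has degree one less than $f$ and interlaces it, that both leading coefficients are positive, and that $f$ has simple roots. Then $q/f$ has nonnegative residues. For real $u$, the polynomial $(1-uD)f$ is real-rooted. When $u>0$,
\begin{equation}\label{eqn:shift}
r_j(f)\le r_j((1-uD)f)\le r_{j-1}(f),
\end{equation}
and when $u<0$ the roots move to the left instead.

\begin{prop}[Stability]\label{prop:stable}
Let $H$ be symmetric, and let $B_1,B_2$ be positive semidefinite. Let $W$ be a symmetric matrix with zero diagonal whose entries above the diagonal are independent centered Gaussian variables, possibly of variance zero. Then $\E\det(H+W+z_1B_1+z_2B_2)$ either vanishes identically or has no zero with $\im z_1>0$ and $\im z_2>0$.
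\end{prop}

This is a standard consequence of \cite{BB10}; see also \cite{MSS15}. The expectation is obtained from the real stable polynomial $\det(H+\diag(t)+z_1B_1+z_2B_2)$ by applying the operators $1-\operatorname{Var}(W_{ij})\,\partial_{t_i}\partial_{t_j}$ and setting $t=0$, and these operations preserve stability.

Finally, let $V$ be a $\nu\times b$ standard Gaussian matrix with $\nu\ge b\ge2$. By \cite{CD05}, in the form \cite[Prop.~A.3]{HMT11}, its smallest singular value is at most $u$ with probability at most $(\e\sqrt\nu\,u/(\nu-b+1))^{\nu-b+1}$. Hence, for $\nu\ge8$ and $1\le b\le\nu/4$,
\begin{equation}\label{eqn:smin}
\Prob{V^TV\not\succeq\sigma\nu I}\le(16\sigma)^{3\nu/8}\quad\text{for }0<\sigma\le1/16.
\end{equation}
The case $b=1$ follows from the case $b=2$ by appending a column.

\section{Tail Bounds for Interior Eigenvalues}\label{sec:tail}

In this section we bound the Laplace transform of a single eigenvalue of a fixed matrix plus a Wishart matrix. The minimax Laplace transform of \cite{GT11} applies to more general sums, but it carries a dimensional factor. The bound below has none.

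\begin{thm}[Eigenvalue Laplace Transform]\label{thm:laplace}
Let $A$ be a symmetric $m\times m$ matrix, and let $V$ be an $m\times b$ standard Gaussian matrix. If $y_0$ and $y_1$ are nonzero and have the same sign, then, for each $k\le m$,
\[
\E\exp\left\{\frac{y_1-y_0}{8}\Big[\lambda_k\big(A+y_1^{-1}VV^T\big)-r_k\big((y_0-D)^b\chi_A\big)\Big]\right\}\le\e^4.
\]
\end{thm}

The idea is to reveal $V$ along a Brownian path and follow the $k$th root of the conditional expectation of the characteristic polynomial. Both the drift and the variance of this root are controlled by its derivative in $y$. We can therefore offset them by moving $y$ from $y_0$ to $y_1$.

For $X\in\R^{m\times b}$, $s\ge0$, and $y\ne0$, define
\[
H=\begin{bmatrix}xI-A&X+\sqrt s\,V\\(X+\sqrt s\,V)^T&yI\end{bmatrix},\qquad F=\E\det H,\qquad \mathcal G=\frac{\E\adj H}{F}.
\]
We regard $F$ as a polynomial in $x$. Its leading term is $y^bx^m$.

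\begin{lemma}\label{lem:residue}
Suppose that $A$ has simple eigenvalues and $s>0$. Then $F$ has simple real roots $x_1>\dots>x_m$. The residue of $\mathcal G$ at $x_l$ is a positive-semidefinite matrix $\left[\begin{smallmatrix}L_l&M_l\\M_l^T&N_l\end{smallmatrix}\right]$, and
\[
\tr L_l=1,\qquad\sum\nolimits_lL_l=I,\qquad\sum_{l\ne k}\frac{N_l}{(x_k-x_l)^2}\preceq\frac1s\,I.
\]
\end{lemma}

\begin{proof}
We use induction on $b$. The case $b=0$ is the spectral theorem. Let tildes mark the objects obtained by deleting the last row and column of $H$, and let $\xi$ be the last column of $X$. Expand $\det H$ along its last row and column and take expectations to obtain
\begin{equation}\label{eqn:recursion}
\phi(x):=\frac{F(x)}{\tilde F(x)}=y-\sum_j\frac{\alpha_j}{x-\tilde x_j},\qquad\text{where}\quad\alpha_j=\xi^T\tilde L_j\xi+s\tr\tilde L_j\ge s.
\end{equation}
The function $\phi$ has one zero between consecutive poles and one outside them, so $F$ has $m$ simple real roots.

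For a real vector $\zeta$, Proposition~\ref{prop:stable} applies to $\E\det(H+z\zeta\zeta^T)=F\cdot(1+z\,\zeta^T\mathcal G\zeta)$ in the variables $x$ and $z$. It shows that $\im\zeta^T\mathcal G\zeta\le0$ when $\im x>0$, so the residues of $\mathcal G$ are positive semidefinite. The upper-left block of $\E\adj H$ has trace $\partial_xF$ and leading term $y^bx^{m-1}I$. This gives the two identities for $L_l$.

After rotating the columns of $X$, it is enough to prove the final inequality for the last diagonal entries $n_l$ of the matrices $N_l$. The last diagonal entry of $\mathcal G$ is
\[
\frac1{\phi(x)}=\frac1y+\sum_l\frac{n_l}{x-x_l}.
\]
Let $\phi_i$ denote the $i$th Taylor coefficient of $\phi$ at $x_k$. Thus $\phi_1=\sum_j\alpha_j(x_k-\tilde x_j)^{-2}$ and $\phi_3=\sum_j\alpha_j(x_k-\tilde x_j)^{-4}$. Since $\alpha_j\ge s$, we have $\phi_3\le\phi_1^2/s$. Compare the coefficients of $x-x_k$ in the last display to see that
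\[
\sum_{l\ne k}\frac{n_l}{(x_k-x_l)^2}=\frac{\phi_3}{\phi_1^2}-\frac{\phi_2^2}{\phi_1^3}\le\frac1s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
By continuity and Fatou's lemma, we may assume that $A$ has simple eigenvalues. For $s>0$, the roots $x_l$ are smooth functions of $(X,s,y)$. Put $\kappa=\tr N_k$. Jacobi's formula for the derivative of a determinant gives
\[
\nabla_Xx_l=-2M_l\qquad\text{and}\qquad\partial_yx_k=-\kappa.
\]
Write each residue as a sum of rank-one matrices and apply Cauchy--Schwarz to obtain $\langle M_k,M_l\rangle^2\le\tr(L_kL_l)\tr(N_kN_l)$. In particular, $\|\nabla_Xx_k\|_{\mathrm F}^2\le4\kappa$.

The polynomial $F=y^b\prod_l(x-x_l)$ satisfies $\partial_sF=\frac12\Delta_XF$. Divide this equation by $F$ and take residues at $x_k$:
\[
\tfrac12\Delta_Xx_k-\partial_sx_k=4\sum_{l\ne k}\frac{\langle M_k,M_l\rangle}{x_k-x_l}.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:residue}, the absolute value of the right-hand side is at most
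\[
4\Big(\sum_{l\ne k}\tr(L_kL_l)\Big)^{1/2}\Big(\sum_{l\ne k}\frac{\tr(N_kN_l)}{(x_k-x_l)^2}\Big)^{1/2}\le4\sqrt{\kappa/s}.
\]

Write $y_1-y_0=\pm h$, where we may assume $h>0$. Let $X_t$ be a standard Brownian motion in $\R^{m\times b}$, and set $s=1-t$ and $y(t)=y_1\mp h\sqrt{1-t}$. Define $Z_t=\pm x_k(X_t,s,y(t))$. By It\^o's formula, $Z_t$ is the sum of a local martingale, whose quadratic variation grows at rate at most $4\kappa$, and a drift of rate at most
\[
\frac1{\sqrt s}\Big(4\sqrt\kappa-\frac{h\kappa}2\Big)\le\frac1{\sqrt s}\Big(\frac{16}h-\frac{h\kappa}4\Big)\le\frac{16}{h\sqrt s}-\frac{h\kappa}4.
\]
For $\theta=h/8$ we have $\frac12\theta^2\cdot4\kappa=\theta\cdot h\kappa/4$. Therefore
\[
\exp\Big\{\theta(Z_t-Z_0)-\theta\int_0^t\frac{16\,\mathrm du}{h\sqrt{1-u}}\Big\}
\]
is a positive supermartingale on $[0,1)$. Let $t\to1$ to obtain $\E\,\e^{\theta(Z_1-Z_0)}\le\e^4$. At $t=0$, the recursion \eqref{eqn:recursion} gives $F=(y_0-D)^b\chi_A$. At $t=1$, the roots of $F$ are the eigenvalues of $A+y_1^{-1}X_1X_1^T$.
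\end{proof}

\section{Deleting One Dimension}\label{sec:step}

Let $A$ have eigenvalues $a_1,\dots,a_m$. By Cramer's rule, the compression of $A$ to a uniformly random hyperplane has characteristic polynomial proportional to $\sum_iw_i\chi_A/(x-a_i)$, where the $w_i$ are independent $\chi_1^2$ variables. The next result shows that the random weights matter little if the polynomial is then differentiated many times.

\begin{thm}[One Random Derivative]\label{thm:step}
Let $f=\prod_{i=1}^m(x-a_i)$ with all $a_i\ge0$. Let $d\ge1$ and $k\le m-d$, and suppose that $r=r_k(D^df)$ is positive. Define
\[
\hat r=r_k\Big(D^{d-1}\sum\nolimits_i\frac{w_if}{x-a_i}\Big),
\]
where the $w_i$ are independent $\chi^2_1$ variables. Then
\[
\E(\hat r/r)^\theta\le\exp\big(\cK|\theta|d^{-3/2}+\cK\theta^2d^{-2}\big)\quad\text{for }|\theta|\le\cc d.
\]
\end{thm}

Both terms in the exponent are summable in $d$, which is what allows us to delete an unlimited number of dimensions. To prepare for the proof, put
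\[
n=m-d,\qquad Q=D^{d-1}f,\qquad q_i=D^{d-1}\frac f{x-a_i},\qquad R=Q'=\sum\nolimits_iq_i.
\]
Leibniz's rule gives
\begin{equation}\label{eqn:leibniz}
R=(x-a_i)q_i'+dq_i.
\end{equation}
By continuity and Fatou's lemma, we may assume that the $a_i$ are positive and distinct and that $q_i(a_i)\ne0$ for each $i$. The last condition is generic because $q_i$ does not depend on $a_i$. Then $Q$, $R$, and $q_i$ have simple positive roots, and \eqref{eqn:leibniz} shows that $q_i$ and $R$ have no root in common.

Let $\mu_1>\dots>\mu_{n+1}$ be the roots of $Q$, and set $J=(\mu_{k+1},\mu_k)$. Since $q_i$ interlaces $Q$,
\[
v_i:=\frac{q_i}Q=\sum_j\frac{\pi_{ij}}{x-\mu_j},\qquad v:=\sum_iv_i=\sum_j\frac1{x-\mu_j},
\]
where $\pi_{ij}\ge0$ and $\sum_j\pi_{ij}=(n+1)/m\le1$. It follows that $v_i$ and $xv_i$ decrease on $J$ and that $v_i^2\le-v_i'$. The functions $v$ and $\sum_iw_iv_i$ decrease on $J$, and their zeros there are $r$ and $\hat r$.

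Put $S=-v'(r)=\sum_j(r-\mu_j)^{-2}$. At $x=r$, equation \eqref{eqn:leibniz} reads $dv_i(r)=(r-a_i)|v_i'(r)|$. Summing over the indices with $v_i(r)>0$, we find that
\begin{equation}\label{eqn:omega}
0<\omega:=\sum\nolimits_iv_i(r)_+=\sum\nolimits_iv_i(r)_-\le rS/d.
\end{equation}

The functions $u_i=q_i/R=v_i/v$ sum to one. Two lemmas show that they are small in $\ell_2$. We prove them in section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:line}
Suppose that $1/d\le t\le1/4$ and that $r(1\pm2t)$ lies in the closure of $J$, for one choice of sign. At the point $x=r(1\pm t)$,
\[
\max\nolimits_i|u_i(x)|\le\frac4{dt}\qquad\text{and}\qquad\sum\nolimits_iu_i(x)^2\le\frac{20}{dt}.
\]
\end{lemma}

\begin{lemma}\label{lem:circle}
Suppose that $n\ge2$, and let $\varrho$ be the distance from $r$ to the other roots of $R$. Then $\sum_i|u_i(z)|^2\le\cK/d$ on the complex circle $|z-r|=\varrho/2$.
\end{lemma}

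Set $\Lambda=\log(\hat r/r)$. We will show that
\begin{equation}\label{eqn:two}
\Prob{|\Lambda|\ge z}\le\cK\e^{-\cc dz}\quad\text{for }z\ge0,\qquad\text{and}\qquad|\E\Lambda|\le\cK d^{-3/2}.
\end{equation}
The theorem then follows from the usual bound for the moment generating function of a centered subexponential variable \cite[Prop.~2.7.1]{Ver18}.

\begin{proof}[Proof of Theorem \ref{thm:step}, tail estimate]
Fix $x\in J$ with $x\ne r$, and let $s\ge0$. Consider the event $\{\hat r\ge x\e^s\}$ if $x>r$, and the event $\{\hat r\le x\e^{-s}\}$ if $x<r$. Use the monotonicity of $xv_i$ for the indices with $v_i(x)>0$, and that of $v_i$ for the others. In both cases, the event implies that
\[
\e^s\sum_{u_i>0}w_iu_i\le\sum_{u_i<0}w_i|u_i|,\qquad\text{where }u_i=u_i(x).
\]
By the exponential Markov inequality, for $0<\tau<1/\max_i|u_i|$, its probability is at most
\begin{equation}\label{eqn:chernoff}
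\prod_{u_i>0}(1+\tau\e^su_i)^{-1/2}\prod_{u_i<0}(1+\tau u_i)^{-1/2}.
\end{equation}

Let $x$ be as in Lemma~\ref{lem:line}, and choose $\tau=dt/40$. Then $\tau|u_i|\le1/10$, and
\[
\sum\nolimits_i\log(1+\tau u_i)\ge\tau-\tau^2\sum\nolimits_iu_i^2\ge\tau/2.
\]
Moreover, $\log(1+\e^sa)\ge\log(1+a)+sa/2$ for $0\le a\le1$, and the positive $u_i$ sum to at least one. So \eqref{eqn:chernoff} is at most $\exp(-dt(1+s)/160)$.

Given $z>0$, take $t=\min\{z,1\}/4$ and $s=(z-1)_+$. The event $\{\Lambda\ge z\}$ is empty unless $r(1+2t)$ lies in the closure of $J$, and it is contained in $\{\hat r\ge r(1+t)\e^s\}$. The event $\{\Lambda\le-z\}$ is handled in the same way. Hence $\Prob{|\Lambda|\ge z}\le2\e^{-dz/640}$ whenever $t\ge1/d$.

If $d\ge4$ and $t<1/d$, then $dz<4$ and there is nothing to prove. If $d\le3$, apply the same argument at $x=r$, with $u_i$ replaced by $-v_i(r)/\omega$ for the upper tail and by $v_i(r)/\omega$ for the lower tail. With $\tau=1/2$ and $s=z$, the product \eqref{eqn:chernoff} is at most $\sqrt2\,(1+\e^z/2)^{-1/2}\le2\e^{-z/2}$.
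\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}, mean estimate]
Put $\widehat R=\sum_iw_iq_i$, and separate the pole of $\widehat R/R$ at $r$:
\[
E(z):=\frac{\widehat R(z)}{R(z)}-1=\sum_i(w_i-1)u_i(z)=-\frac\xi{z-r}+E_0(z),\qquad\xi=\frac1S\sum_i(w_i-1)v_i(r).
\]
Then $\E\xi=0$, and \eqref{eqn:omega} gives $\E\xi^2\le8r^2/d^2$.

Suppose that $n\ge2$. Let $\epsilon$ be the average of $|E|$ over the circle $|z-r|=\varrho/2$. By Lemma~\ref{lem:circle}, $\E\epsilon^2\le\cK/d$. Cauchy's formula shows that $|\xi|\le\epsilon\varrho/2$ and that $|E_0|\le2\epsilon$ on the disk $|z-r|\le\varrho/4$.

If $\epsilon\le1/8$, then $|E|\le1/2$ at the points $r\pm\varrho/4$. The real-rooted polynomials $(1-t)R+t\widehat R$, for $0\le t\le1$, therefore do not vanish at these points. Their $k$th root moves continuously with $t$, so $|\hat r-r|<\varrho/4$. The equation $\widehat R(\hat r)=0$ now becomes
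\begin{equation}\label{eqn:linear}
\hat r-r=\frac\xi{1+E_0(\hat r)},\qquad\text{with }|E_0(\hat r)|\le2\epsilon.
\end{equation}
When $n=1$, the function $E_0$ is the constant $m^{-1}\sum_i(w_i-1)$. Then \eqref{eqn:linear} holds with $\epsilon=|E_0|$, and again $\E\epsilon^2\le\cK/d$.

Use \eqref{eqn:linear} and the inequality $|\e^\Lambda-1-\Lambda|\le\Lambda^2+(\e^\Lambda-1)^2$ when $\epsilon\le1/8$, and use $1<8\epsilon$ otherwise. In both cases,
\[
|\Lambda-\xi/r|\le\Lambda^2+2\xi^2/r^2+8\epsilon\,(|\Lambda|+|\xi|/r).
\]
The tail estimate gives $\E\Lambda^2\le\cK/d^2$. Take expectations and apply Cauchy--Schwarz to complete the proof of \eqref{eqn:two}.
\end{proof}

\subsection{Proofs of the supporting lemmas}\label{sec:lemmas}

Let $\tau_{ij}$ be the roots of $q_i$, and define
\[
g_i(z)=\frac{q_i'(z)}{q_i(z)}=\sum_j\frac1{z-\tau_{ij}}\qquad\text{and}\qquad S_i(z)=\sum_j\frac1{|z-\tau_{ij}|^2}.
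\]

\begin{proof}[Proof of Lemma \ref{lem:line}]
By \eqref{eqn:leibniz}, the function $\psi_i=1/u_i$ equals $d+(x-a_i)g_i$. On the real line,
\[
\psi_i'=g_i-(x-a_i)S_i.
\]
Consider any $x>0$ with $|\psi_i(x)|\le d/2$, so that $(x-a_i)g_i\le-d/2$. If $a_i<x$, then $\psi_i'\le g_i\le-d/(2x)$. If $a_i>x$, then $g_i>0$. Since the $\tau_{ij}$ are positive, $S_i\ge g_i/x$, and so $\psi_i'\ge(a_i-x)g_i/x\ge d/(2x)$.

Thus $|x\psi_i'|\ge d/2$ wherever $|\psi_i|\le d/2$. Starting from such a point $x$ and moving so that $|\psi_i|$ decreases, we reach a root of $R$ within logarithmic distance $2|\psi_i(x)|/d$. The only root of $R$ in $J$ is $r$, so the point $x=r(1\pm t)$ has logarithmic distance at least $t/2$ from every root. Hence $|\psi_i(x)|\ge dt/4$, which is the first claim.

For the second claim, note that on $J$
\begin{equation}\label{eqn:v}
|v(x)|=|x-r|\sum_j\frac1{|x-\mu_j|\,|r-\mu_j|}.
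\end{equation}
At $x=r(1\pm t)$, our hypothesis gives $|r-\mu_j|\le2|x-\mu_j|$ for every $j$. Therefore
\[
\sum\nolimits_iv_i(x)^2\le-v'(x)\le\frac{2|v(x)|}{rt}.
\]
If $|v(x)|\ge d/(2r)$, divide by $v(x)^2$ to obtain $\sum_iu_i(x)^2\le4/(dt)$.

Suppose instead that $|v(x)|<d/(2r)$. Put $h=r/d$. The point $r\pm h$ lies between $r$ and $x$, so \eqref{eqn:v} yields
\[
\frac1{2h}>|v(x)|\ge|v(r\pm h)|\ge\sum_j\frac h{|r-\mu_j|\,(|r-\mu_j|+h)}.
\]
This forces $|r-\mu_j|>h$ for every $j$. The same display and \eqref{eqn:omega} then give $|v(x)|\ge hS/2\ge\omega/2$. Since each $v_i$ decreases, the terms $v_i(x)$ whose sign is opposite to that of $v(x)$ have total magnitude at most $\omega$. Consequently
\[
\sum\nolimits_i|u_i(x)|\le1+2\omega/|v(x)|\le5.
\]
Combine this bound with the first claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:circle}]
Let $r_l$ be the roots of $R$. For nonreal $z$, equation \eqref{eqn:leibniz} gives $R/q_i'=z-a_i+d/g_i$. Taking imaginary parts of the reciprocals, we obtain
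\[
-\frac{\im(q_i'/R)}{\im z}=|q_i'/R|^2+dS_i|u_i|^2.
\]
Sum over $i$ and use $\sum_iq_i'=R'$ to reach
\begin{equation}\label{eqn:ward}
d\sum_iS_i(z)|u_i(z)|^2\le\sum_l|z-r_l|^{-2}.
\end{equation}
Put $h_l=|r_l-r|$ and $T=\sum_{l\ne k}h_l^{-2}$. On the circle, the right-hand side of \eqref{eqn:ward} is at most $8T$. It remains to show that $S_i(z)\ge\cc T$ there. The real points of the circle then follow by continuity.

The roots of $R$ are the zeros of $g_i+d/(x-a_i)$. Hence each interval between consecutive roots of $R$ contains exactly one of the points $a_i,\tau_{i1},\dots,\tau_{in}$. For $l\ne k$, let $I_l$ be the interval between $r_l$ and the adjacent root on the side facing $r$. If $I_l$ contains some $\tau_{ij}$, this root contributes at least $(3h_l/2)^{-2}$ to $S_i(z)$.

At most one interval $I_l$ contains $a_i$ instead. If $l\ne k\pm1$, the missing term $h_l^{-2}$ is smaller than the term for the adjacent index closer to $k$. If $l=k\pm1$, then $a_i$ lies between $r$ and $r_l$, so
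\[
h_l\sum_j\frac1{|r-\tau_{ij}|\,|r_l-\tau_{ij}|}\ge|g_i(r)-g_i(r_l)|=\frac d{|a_i-r|}+\frac d{|a_i-r_l|}\ge\frac4{h_l}.
\]
If some $\tau_{ij}$ lies within $2h_l$ of $r$, then $S_i(z)\ge(5h_l/2)^{-2}$. Otherwise, $|r_l-\tau_{ij}|\ge\frac12|r-\tau_{ij}|$ and $|z-\tau_{ij}|\le\frac54|r-\tau_{ij}|$ for every $j$, and the display gives $S_i(z)\ge h_l^{-2}$. In every case, $S_i(z)\ge\cc T$.
\end{proof}

\section{An Application to Random Compressions}\label{sec:comp}

We now compress a positive-semidefinite $m\times m$ matrix $A$ to a uniformly random subspace of dimension $n$. The expected characteristic polynomial of the compression \cite{GM20} is
\begin{equation}\label{eqn:derivative}
\frac{n!}{m!}D^{m-n}\chi_A=\sum_{j=0}^n(-1)^j\,\frac{(n)_j}{(m)_j}\,e_j(A)\,x^{n-j}.
\end{equation}
Its roots are nonnegative, and exactly $\min\{n,\rank A\}$ of them are positive.

\begin{thm}[Eigenvalues of a Random Compression]\label{thm:comp}
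Let $A$ be a positive-semidefinite $m\times m$ matrix, and let $A_n$ be the leading $n\times n$ block of $O^TAO$, where $O$ is a Haar orthogonal matrix. Let $k\le\min\{n,\rank A\}$, and put $\nu=n-k+1$. Then, for all $t\ge0$,
\[
\Prob{\left|\log\frac{\lambda_k(A_n)}{r_k(D^{m-n}\chi_A)}\right|\ge t}\le\cK\exp\big(-\cc\nu\min\{t,t^2\}\big).
\]
\end{thm}

Theorem~\ref{thm:step} handles all but the last $\nu/4$ of the deleted dimensions. For those, we use the following consequence of Theorem~\ref{thm:laplace}.

\begin{lemma}\label{lem:late}
There is an absolute constant $\nu_0\ge8$ such that Theorem~\ref{thm:comp} holds when $\nu\ge\nu_0$ and $1\le m-n\le\nu/4$.
\end{lemma}

\begin{proof}
Put $b=m-n$. We may assume that $A=\diag(a_1,\dots,a_m)$, with decreasing entries, and that $r_k(D^b\chi_A)=1$. Realize $A_n$ as the compression of $A$ to $\ker V^T$, where $V$ is an $m\times b$ standard Gaussian matrix, and write $\lambda=\lambda_k(A_n)$. By interlacing, $a_{k+b}\le\min\{1,\lambda\}$.

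As $y\to0$, the polynomial $(y-D)^b\chi_A$ tends to $(-D)^b\chi_A$, and $b$ of its roots escape to infinity. By \eqref{eqn:shift} and its counterpart for $u<0$, they go to $+\infty$ when $y>0$ and to $-\infty$ when $y<0$. Apply Theorem~\ref{thm:laplace} with $y_1=\pm h$ and $y_0\to0$. For $a,h>0$, Markov's inequality gives
\begin{align}
\Prob{\lambda_{k+b}(A+h^{-1}VV^T)\ge1+a}&\le\e^{4-ah/8},\label{eqn:up}\\
\Prob{\lambda_k(A-h^{-1}VV^T)\le1-a}&\le\e^{4-ah/8}.\label{eqn:down}
\end{align}

To relate these matrices to $A_n$, let $\iota(x,y)$ be the number of negative eigenvalues of
\[
\begin{bmatrix}xI-A&V\\V^T&yI\end{bmatrix}.
\]
This number is nonincreasing in $x$ and in $y$. For $y\ne0$, a Schur complement shows that $\iota(x,y)$ is the number of eigenvalues of $A+y^{-1}VV^T$ above $x$, plus $b$ if $y<0$. For $y=0$, it is $b$ plus the number of eigenvalues of $A_n$ above $x$. In particular, $\lambda>x$ if and only if $\iota(x,0)\ge k+b$.

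Let $V_0$ consist of the last $\nu$ rows of $V$, whose indices are $k+b,\dots,m$. We claim that, if $V_0^TV_0\succeq\sigma\nu I$ and $a_{k+b}<x<x'$, then
\begin{equation}\label{eqn:trade}
\iota(x',y)\le\iota(x,y+h')\qquad\text{whenever }0\le h'\le\sigma\nu\,(1/x-1/x').
\end{equation}
Indeed, let $A_0$ be the corresponding block of $A$, and take the Schur complement of the positive-definite block $xI-A_0$. The lower-right block becomes $yI-V_0^T(xI-A_0)^{-1}V_0$. Since
\[
(xI-A_0)^{-1}-(x'I-A_0)^{-1}\succeq(1/x-1/x')\,I,
\]
the complement at $(x',y)$ dominates the complement at $(x,y+h')$. This proves \eqref{eqn:trade}.

\emph{Lower tail.} Given $z>0$, set $x=\e^{-z}$, $x'=\e^{-z/2}$, $\sigma=\e^{-z/2}/64$, and $h=\sigma\nu(1/x-1/x')$. If $x\le a_{k+b}$, then $\lambda\ge x$ always. Otherwise, apply \eqref{eqn:smin} to $V_0$ and use \eqref{eqn:down} with $a=1-x'$. Outside the two exceptional events, \eqref{eqn:trade} gives $\iota(x,0)\ge\iota(x',-h)\ge k+b$. Since $ah=(\nu/16)\sinh^2(z/4)\ge\nu z^2/256$, we obtain
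\[
\Prob{\lambda<\e^{-z}}\le\e^{-3\nu z/16}+\e^{4-\nu z^2/2048}.
\]

\emph{Upper tail.} Given $0<t\le1$, set $x=1+t$, $x'=1+2t$, $\sigma=1/64$, and $h=\nu t/768$. Then $2h\le\sigma\nu(1/x-1/x')$. By \eqref{eqn:smin}, \eqref{eqn:up}, and \eqref{eqn:trade},
\begin{equation}\label{eqn:upper}
\iota(1+2t,-h)\le\iota(1+t,h)<k+b
\end{equation}
except with probability $2^{-3\nu/4}+\e^{4-\nu t^2/6144}$. On the event \eqref{eqn:upper}, we have $\lambda\le1+2t$.

For larger deviations, take $t=1$, and choose $\nu_0$ so that \eqref{eqn:upper} has probability at least $1/2$. Let $a>0$. By the Gaussian isoperimetric inequality, except with probability $\e^{-ah/2}$, we can write $V=V'+E$, where $V'$ satisfies \eqref{eqn:upper} and $\|E\|^2\le ah$. The matrix $\left[\begin{smallmatrix}aI&E\\E^T&hI\end{smallmatrix}\right]$ is then positive semidefinite, so $\iota(3+a,0)<k+b$ for $V$. Thus
\[
\Prob{\lambda>3+a}\le\e^{-a\nu/1536}.
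\]
These three estimates imply the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
For $n\le j\le m$, let $A_j$ be the leading $j\times j$ block of $O^TAO$. Almost surely, $A_j$ has rank at least $k$, so we may define
\[
Z_j=\log r_k(D^{j-n}\chi_{A_j}).
\]
We must bound $Z_n-Z_m$. Conditionally on the spectra of $A_m,\dots,A_j$, the matrix $A_j$ is uniformly distributed on its orthogonal orbit. Hence Theorem~\ref{thm:step}, with $d=j-n$, bounds the conditional Laplace transform of $Z_{j-1}-Z_j$.

Set $b=\min\{\lfloor\nu/4\rfloor,m-n\}$ if $\nu\ge\nu_0$, and set $b=0$ otherwise. Then either $n+b=m$ or $b+1\ge\cc\nu$. Multiply the conditional bounds over $d>b$ to obtain
\[
\E\,\e^{\theta(Z_{n+b}-Z_m)}\le\exp\big(\cK|\theta|\nu^{-1/2}+\cK\theta^2/\nu\big)\quad\text{for }|\theta|\le\cc\nu.
\]
Note that $|\theta|\nu^{-1/2}\le1+\theta^2/\nu$. Markov's inequality, with $|\theta|$ a small multiple of $\nu\min\{t,1\}$, now gives the required tail bound for $Z_{n+b}-Z_m$. If $b\ge1$, Lemma~\ref{lem:late} gives the same bound for $Z_n-Z_{n+b}$, conditionally on the spectrum of $A_{n+b}$. A union bound completes the proof.
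\end{proof}

\section{Covariance Estimation}\label{sec:cov}

We return to the setting of Theorem~\ref{thm:main} and write $\lambda_k=\lambda_k(C)$. We first draw the consequences for estimation and then prove the theorem. Fix $\ell\le\rank C$, and define
\[
\mathrm{err}=\max_{k\le\ell}\big|\log(\hat\lambda_k/\lambda_k)\big|\qquad\text{and}\qquad\mathrm{bias}=\max_{k\le\ell}\big|\log(\gamma_k/\lambda_k)\big|.
\]
The second quantity is deterministic. Throughout, $0<\varepsilon\le1$ and $0<\delta\le\delta_0$, where $\delta_0$ is a small absolute constant.

\begin{cor}[Sample Complexity]\label{cor:criterion}
Assume that $n\ge2\ell$.
\begin{enumerate}[(i)]
\item If $\mathrm{bias}\le\varepsilon$ and $n\ge\cK\varepsilon^{-2}\log(\ell/\delta)$, then $\Prob{\mathrm{err}>2\varepsilon}\le\delta$.
\item If $\Prob{\mathrm{err}>\varepsilon}\le\delta$, then $\mathrm{bias}\le\cK\varepsilon$ and $n\ge\cc\,\varepsilon^{-2}\log(1/\delta)$.
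\end{enumerate}
\end{cor}

When $\delta\le1/\ell$, the two parts match up to absolute constants, for every covariance matrix.

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and a union bound. For (ii), evaluate $\widehat C_n$ at a top eigenvector of $C$ to see that $\hat\lambda_1/\lambda_1$ dominates a variable with the law of $\chi_n^2/n$. The standard lower bound for the $\chi^2$ tail gives
\[
\delta\ge\Prob{\chi_n^2/n>\e^\varepsilon}\ge\cc\,\e^{-\cK n\varepsilon^2},
\]
which is the bound on $n$. Theorem~\ref{thm:main} then shows that, for each $k\le\ell$, we have $|\log(\hat\lambda_k/\gamma_k)|\le\cK\varepsilon$ with probability at least $1/2$. This event intersects $\{\mathrm{err}\le\varepsilon\}$.
\end{proof}

The simplest estimate of the bias ignores cancellation. It leads to the following condition, which can also be derived from \cite{JW20,KL17}.

\begin{cor}\label{cor:explicit}
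Define $s_k(\varepsilon)=\sum_i\lambda_i/(|\lambda_i-\lambda_k|+\varepsilon\lambda_k)$. If
\[
n\ge\cK\Big(\varepsilon^{-2}\log(\ell/\delta)+\varepsilon^{-1}\max_{k\le\ell}s_k(\varepsilon)\Big),
\]
then, with probability at least $1-\delta$, we have $|\hat\lambda_k-\lambda_k|\le\varepsilon\lambda_k$ for all $k\le\ell$.
\end{cor}

For $k\le\ell$, we have $s_k(\varepsilon)\le\varepsilon^{-1}(\ell+\sum_{i>\ell}\lambda_i/\lambda_\ell)$. Under the hypothesis of \cite{GT11}, this yields the sample size $\mathrm{O}(\varepsilon^{-2}(\ell+\kappa_\ell+\log(1/\delta)))$. On the other hand, $s_\ell(\varepsilon)\ge\ell$, so this condition always asks for at least $\ell/\varepsilon$ samples. Section~\ref{sec:ext} shows that far fewer may suffice.

\begin{proof}
We use the barrier lemmas of \cite{BSS12}, in the form given in \cite{MSS14}. Let $f$ be real-rooted and $u,\varphi>0$. If $z$ lies above the roots of $f$ and $f'(z)/f(z)\le\varphi<1/u$, then the same is true of $(1-uD)f$ at $z+u/(1-u\varphi)$. If $z$ lies below the roots of $f$ and $-f'(z)/f(z)\le\varphi$, then the same is true of $(1-uD)f$ at $z+u/(1+u\varphi)$.

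The numbers $n\gamma_k$ are the roots of $\prod_i(1-\lambda_iD)x^n$. By \eqref{eqn:shift}, $n\gamma_k$ is at most the largest root of $\prod_{i\ge k}(1-\lambda_iD)x^n$. For $w>\lambda_k$, start the upper barrier at $z=nw$ with $\varphi=1/w$ to obtain
\[
\gamma_k\le w\Big(1+\frac1n\sum_{i\ge k}\frac{\lambda_i}{w-\lambda_i}\Big).
\]

Again by \eqref{eqn:shift}, $n\gamma_k$ is at least the smallest of the $k$ positive roots of $\prod_{i\le k}(1-\lambda_iD)x^n$. At $x>0$, this polynomial equals $x^n$ times the value at $z=0$ of
\[
(1-x^{-1}\partial_z)^n\prod\nolimits_{i\le k}(1+\lambda_iz).
\]
For $0<w<\lambda_k$, start the lower barrier at $z=-1/w$ with $\varphi=w\sum_{i\le k}\lambda_i/(\lambda_i-w)$. It ends at $-1/w+n/(x+\varphi)$, so the value at $z=0$ is nonzero when $x\le nw-\varphi$. Therefore
\[
\gamma_k\ge w\Big(1-\frac1n\sum_{i\le k}\frac{\lambda_i}{\lambda_i-w}\Big).
\]
Choose $w=(1\pm\varepsilon/16)\lambda_k$, and note that $s_k(\varepsilon/16)\le16s_k(\varepsilon)$. For a large enough $\cK$, we obtain $\mathrm{bias}\le\varepsilon/4$ and $n\ge2\ell$. Now apply Corollary~\ref{cor:criterion}(i).
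\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Extend the sample to an infinite sequence, and let $Y_m=(\eta_i^T\eta_j)_{i,j\le m}$ be the Gram matrix of the first $m$ vectors. The law of $Y_m$ is invariant under orthogonal conjugation, and its leading block $Y_n$ has $k$th eigenvalue $n\hat\lambda_k$. Almost surely, $\rank Y_m\ge k$ for $m\ge n$. Apply Theorem~\ref{thm:comp} conditionally on the spectrum of $Y_m$ to obtain
\[
\Prob{\left|\log\frac{n\hat\lambda_k}{r_k(D^{m-n}\chi_{Y_m})}\right|\ge t}\le\cK\exp\big(-\cc\,(n-k+1)\min\{t,t^2\}\big).
\]
By the law of large numbers, $m^{-j}e_j(Y_m)=e_j(\widehat C_m)\to e_j(C)$ almost surely as $m\to\infty$. Formula \eqref{eqn:derivative} then shows that $(n!/m!)D^{m-n}\chi_{Y_m}$ converges to $n^nP_n(x/n)$. Its $k$th root converges to $n\gamma_k$, which is positive because $k\le\min\{n,\rank C\}$. Let $m\to\infty$ and adjust the constants to complete the proof.\qed

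\subsection{Extensions of Theorem \ref{thm:main}}\label{sec:ext}

The constants do not depend on $p$, so Theorem~\ref{thm:main} and Corollary~\ref{cor:criterion} also hold for a trace-class covariance operator on a Hilbert space. Indeed, if we keep the first $p$ principal coordinates and let $p\to\infty$, both $\hat\lambda_k$ and $\gamma_k$ converge. In the following example, the upward and downward effects cancel to first order.

\begin{prop}[Brownian Bridge]\label{prop:bridge}
Let $\lambda_j=j^{-2}$ for $j\ge1$. Then, for $k\le n/2$,
\[
\cc\,\frac{k^2}{n^2}-\frac\cK n\le\log\frac{\lambda_k}{\gamma_k}\le\cK\,\frac{k^2}{n^2}.
\]
\end{prop}

By Corollary~\ref{cor:criterion}, when $n\ge2\ell$ and $\delta\le1/\ell$, a sample size of order
\[
\varepsilon^{-1/2}\ell+\varepsilon^{-2}\log(1/\delta)
\]
is both necessary and sufficient to estimate the top $\ell$ eigenvalues to relative accuracy $\varepsilon$. By \eqref{eqn:mean}, the $k$th eigenvalue is estimated at the parametric rate $n^{-1/2}$ for $k$ up to order $n^{3/4}$, and the rate is slower from there up to $n/2$.

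\begin{proof}
The product formula for the sine gives $e_j(C)=\pi^{2j}/(2j+1)!$. Compare \eqref{eqn:P} with the Hermite polynomial
\[
H_{2n+1}(t)\ \propto\ t\sum_{j=0}^n\frac{(-4t^2)^j}{(n-j)!\,(2j+1)!},
\]
whose nonnegative roots we denote by $0=t_0<t_1<\dots<t_n$. We find that $\gamma_k=\pi^2/(4nt_k^2)$. With $N=4n+3$, this reads
\begin{equation}\label{eqn:hermite}
\frac{\lambda_k}{\gamma_k}=\frac{4n}N\Big(\frac{\sqrt N\,t_k}{\pi k}\Big)^2.
\end{equation}

The function $y=\e^{-t^2/2}H_{2n+1}(t)$ solves $y''+(N-t^2)y=0$. Put $T=\pi k\sqrt{2/N}$. Since $k\le n/2$, we have $T^2\le N/2$. Sturm's comparison theorem on $[0,T]$ gives $t_k\le\pi k/\sqrt{N-T^2}$. It also gives $t_j-t_{j-1}\ge\pi/\sqrt{N-t_{j-1}^2}$ for $j\le k$. Hence $t_{j-1}\ge\pi(j-1)/\sqrt N$, and
\[
1+\frac{\pi^2}{2kN^2}\sum_{j<k}j^2\le\frac{\sqrt N\,t_k}{\pi k}\le\Big(1-\frac{2\pi^2k^2}{N^2}\Big)^{-1/2}.
\]
Substitute these bounds into \eqref{eqn:hermite} and take logarithms.
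\end{proof}

Two limitations remain. Theorem~\ref{thm:main} is optimal over all covariance matrices, but an eigenvalue in a dense part of a particular spectrum can fluctuate much less than it allows. Also, the proof depends on the rotation invariance of Gaussian samples. The polynomial $P_n$ is the same for every centered distribution with covariance $C$, and we leave open whether the bound holds, say for $k\le n/2$, when the samples have independent subgaussian principal coordinates.

\end{document}
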